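\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}

\newenvironment{proof}
{\noindent{\bf Proof.}\ }%
{\hfill$\Box$\par\bigskip}%

\title{A short proof that fullerene graphs have exponentially many perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Kardo\v s, Kr\'al', Mi\v skuf and Sereni used the Four Color Theorem to show that a fullerene graph with $p$ vertices has at least $2^{(p-380)/61}$ perfect matchings. We give a short proof that needs no coloring theorem and yields the larger bound $2^{3(p-40)/140}$.
\end{abstract}

\section{Introduction}
Fullerenes, first observed in 1985 \cite{KHBCS}, are carbon molecules shaped like closed cages of five- and six-membered rings. Their atoms and bonds form a \emph{fullerene graph}, that is, a $3$-connected cubic plane graph in which each face is a pentagon or a hexagon. By Euler's formula, exactly twelve faces are pentagons.

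The possible placements of double bonds in the molecule, called \emph{Kekul\'e structures}, are the \emph{perfect matchings} of the graph: the sets of edges that cover each vertex exactly once. A hexagon is \emph{resonant} in a perfect matching $M$ if three of its six edges belong to $M$. Exchanging these three edges for the other three gives a new perfect matching, and such exchanges on disjoint hexagons do not interfere with each other. The \emph{Clar number} is the largest number of pairwise vertex-disjoint hexagons that are resonant in a common perfect matching.

The early lower bounds on the number of perfect matchings of a fullerene graph were linear in the number $p$ of vertices \cite{D1,ZZ}. Kardo\v s, Kr\'al', Mi\v skuf and Sereni \cite{KKMS} obtained the exponential bound $2^{(p-380)/61}$. They select hexagons that are far apart, modify the dual graph around each of them, apply the Four Color Theorem, and extend the coloring using the $2$-choosability of even cycles. Graphs with a non-trivial cyclic $5$-edge-cut form a separate case, covered by a result of Kutnar and Maru\v si\v c \cite{KM}. By generalizing the configuration used in \cite{KKMS}, Qian, Liang and Bai \cite{QLB} reached $2^{(p-1820)/47.29}$. Exponential bounds are also known for all bridgeless cubic planar graphs \cite{CS} and for all bridgeless cubic graphs \cite{EKKKN}, but the proofs are long and the constants are much smaller (the bound of \cite{EKKKN} is $2^{p/3656}$).

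In this note we prove the bound $2^{3(p-40)/140}$, which exceeds those of \cite{KKMS} and \cite{QLB} for every $p$. One argument covers all fullerene graphs. It quotes only two results: the absence of small cyclic edge-cuts, which \cite{KKMS} also uses, and Edmonds' description of the perfect matching polytope, which has a short elementary proof \cite{S}.

Several ideas are borrowed. As in \cite{KKMS}, we look for many disjoint resonant hexagons. Esperet, Kardo\v s, King, Kr\'al' and Norine \cite{EKKKN} find disjoint alternating cycles by applying Edmonds' theorem to the weight $1/3$ on every edge and averaging. The threshold $1/5$ for edge weights appears in the work of Kaiser, Kr\'al' and Norine \cite{KKN}; the form needed here is noted by Luko\v tka \cite{L} and by Maz\'ak \cite{M}, who also perturbs weights without changing their sums at the vertices. Selecting an independent set by a random order is the standard proof of the Caro--Wei bound \cite{AS}. What we add is a simple perturbation of the weight $1/3$ that forces many hexagons to be resonant.

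\section{Main result}
For a set $S$ of vertices, let $\delta(S)$ be the set of edges with exactly one end in $S$. This edge-cut is \emph{cyclic} if $S$ and its complement both induce subgraphs containing a cycle. Given edge weights $x$, we write $x(A)$ for the total weight of a set $A$ of edges. The two quoted results are as follows.
\begin{itemize}
\item[(A)] A fullerene graph has no cyclic edge-cut with at most three edges. (Four edges are impossible as well \cite{D5,KS}, but we do not need this.)
\item[(B)] Let $x$ be a non-negative weighting of the edges of a graph such that $x(\delta(\{v\}))=1$ for each vertex $v$, and $x(\delta(S))\ge 1$ for each vertex set $S$ of odd size. Then $x$ is a convex combination of incidence vectors of perfect matchings \cite{E}.
\end{itemize}

Two faces are \emph{neighbors} if they share an edge. In a $3$-connected cubic plane graph, the three faces at a vertex are pairwise neighbors, and two neighbors $f$ and $g$ share exactly one edge, which we denote by $fg$. The set of edges bounding $f$ is denoted by $E(f)$.

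\begin{theorem}\label{th:1}
The Clar number $c$ of a fullerene graph $G$ with $p$ vertices is at least $\frac{3(p-40)}{140}$.
\end{theorem}

\begin{proof}
We derive a lower bound on $c$ from any linear order of the faces of $G$, and then average this bound over all orders.

Fix an order, and let $W$ be the set of hexagons that precede all six of their neighbors. No two members of $W$ are neighbors, so they are vertex-disjoint. For each hexagon $g$, give its edges alternating signs $s_g(e)=\pm1$ so that the edge shared with the earliest neighbor of $g$ has sign $+1$. For each pentagon $g$, put $s_g=0$. Define
\[
x(fg)=\frac13+\frac{s_f(fg)+s_g(fg)}{15}
\]
for every edge $fg$ of $G$.

We check that $x$ satisfies the hypotheses of (B). Every weight is at least $\frac13-\frac2{15}=\frac15$. The weights at a vertex add up to $1$, since each of the three faces there contributes two signs that cancel. Now let $|S|$ be odd. As $p$ is even, the complement of $S$ has odd size too, and we may assume that neither set is a single vertex. If $S$ spans $m$ edges, then $|\delta(S)|=3|S|-2m$, which is odd. Suppose that $|\delta(S)|\le3$. Then $m\ge\frac{3|S|-3}{2}\ge|S|$, so $S$ spans a cycle. The same holds for its complement, contrary to (A). Hence $|\delta(S)|\ge5$, and $x(\delta(S))\ge1$.

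For a perfect matching $M$ and a hexagon $f$, the number $|M\cap E(f)|-2$ equals $1$ if $f$ is resonant and is at most $0$ otherwise. The hexagons in $W$ being disjoint, every perfect matching $M$ satisfies
\[
c\ \ge\ \sum_{f\in W}\bigl(|M\cap E(f)|-2\bigr).
\]
By (B), this linear inequality remains true when $|M\cap E(f)|$ is replaced by $x(E(f))$. The six signs $s_f(e)$ of a hexagon $f$ sum to zero, so
\begin{equation}\label{eq:1}
c\ \ge\ \sum_{f\in W}\bigl(x(E(f))-2\bigr)\ =\ \frac1{15}\sum_{f\in W}\ \sum_{g}s_g(fg),
\end{equation}
where $g$ runs over the hexagonal neighbors of $f$.

Now choose the order uniformly at random, and consider an ordered pair $(f,g)$ of neighboring hexagons. It contributes $s_g(fg)$ to the double sum in (\ref{eq:1}) if $f\in W$, which has probability $\frac17$, and it contributes nothing otherwise. Let $f,f_1,\dots,f_5$ be the neighbors of $g$ in cyclic order. If the contribution is $-1$, then the earliest neighbor of $g$ is $f_1$, $f_3$ or $f_5$. But $f_1$ and $f_5$ are neighbors of $f\in W$, so they come after $f$. Thus $f_3$ precedes $f$, which in turn precedes its six neighbors. This requires the eight faces to be distinct, with $f_3$ first and $f$ second among them, so it has probability at most $\frac18\cdot\frac17=\frac1{56}$. The expected contribution of the pair is therefore at least
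\[
\frac17-\frac2{56}=\frac3{28}.
\]

At most $60$ of the $3p/2$ edges of $G$ lie on a pentagon, and each remaining edge gives two ordered pairs of neighboring hexagons. So there are at least $3(p-40)$ pairs, and taking expectations in (\ref{eq:1}) yields
\[
c\ \ge\ \frac1{15}\cdot\frac3{28}\cdot3(p-40)\ =\ \frac{3(p-40)}{140}.
\]
\end{proof}

Take a perfect matching with $c$ disjoint resonant hexagons. Exchanging edges on each subset of these hexagons produces $2^c$ distinct perfect matchings. Since $\frac{3(p-40)}{140}-\frac{p-380}{61}=\frac{43p+45880}{8540}>0$, Theorem \ref{th:1} implies the theorem of \cite{KKMS}, with no assumption on cyclic $5$-edge-cuts.

\begin{corollary}
The number of perfect matchings of any fullerene graph with $p$ vertices is at least $2^{\frac{3(p-40)}{140}}$, and in particular at least $2^{\frac{p-380}{61}}$.
\end{corollary}

\end{document}
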